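\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\operatorname{tb}}

\begin{document}

\title[Flexibility of Skies]
{Flexibility of Skies and Link Invariants That Cannot Detect Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a globally hyperbolic spacetime with Cauchy surface $\R^2$, two events are causally related exactly when their skies are linked. We study which links occur. We prove that every two-component link in $\R^3$ with unknotted components is topologically concordant to the link of skies of two chronologically related events in a compactly supported perturbation of Minkowski space. The link of skies can be made to share with the given link its Conway polynomial, its Alexander module, its Vassiliev invariants up to a prescribed order, its colorings by a prescribed finite quandle, and its Reshetikhin--Turaev invariants at a prescribed level.

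The construction takes place in the manifold of light rays and works for every oriented Cauchy surface. Applied to the trivial link, it shows that none of these invariants detects causality. For the Conway polynomial this settles a question left open by Allen and Swenberg. It also shows that the affine linking number of Chernov and Rudyak cannot be completed to a test for causality by invariants of bounded order.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $M$ is a connected oriented surface with a complete Riemannian metric $h$, and spacetimes have dimension $2+1$. Links are oriented. Maps and isotopies are $C^\infty$ unless we call them topological.

The light rays of a globally hyperbolic spacetime with Cauchy surface $M$ form the contact manifold $ST^*M$. The rays through an event form a Legendrian circle, the {\it sky} of the event, whose projection to $M$ is the wave front of the event. The skies of causally unrelated events form the {\it trivial link}, that is, a link isotopic to a pair of fibers. An invariant {\it detects causality} if it distinguishes the trivial link from the link of skies of any two causally related events with disjoint skies. Such an invariant allows one to read the causal relation from the picture of the two fronts, without knowing the metric.

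To show that an invariant fails, it is not enough to find a nontrivial link that the invariant does not see. One must also produce that link from a Lorentz metric. This is a real restriction: skies are Legendrian, nothing overtakes a wave front, and a light ray never loses a conjugate point.

We show that the restriction is invisible to a large part of link theory. Let $L$ be any link obtained from the trivial one by inserting a tangle with two unknotted strands, as in Construction~\ref{local}. For $M=\R^2$ the standard embedding of $ST^*M$ in $\R^3$ turns these links into all the two-component links with unknotted components. Our main result, Theorem~\ref{main}, gives a compactly supported perturbation of the metric $-dt^2+h$ and two chronologically related events whose link of skies
\begin{itemize}
\item is topologically concordant to $L$;
\item has the same Vassiliev invariants as $L$ up to a prescribed order;
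\item for $M=\R^2$, has the same Conway polynomial and Alexander module as $L$, the same colorings by a prescribed finite quandle, and the same Reshetikhin--Turaev invariants at a prescribed level.
\end{itemize}
Some change of $L$ is to be expected, since not every link of unknots is a link of standard Legendrian unknots~\cite{Mohnke}.

The link $L$ may be trivial. Hence {\it none of the listed invariants detects causality, and neither does any finite combination of them}, see Corollary~\ref{fail}. In particular, there are causally related events whose skies form a topologically slice link. The particular examples in~\ref{bing} are not smoothly slice.

The proof can be thought of as the design of an optical instrument. Light propagates by contact Hamiltonians that are convex in the momentum. We send a small piece of a front many times through a lens that returns it to its initial position, and use the convexity of the lens to superimpose an arbitrary contact isotopy. This produces any Legendrian tangle, at the price of many left-handed twists in the band that joins the tangle to the rest of the front. The two events are then made to cooperate. One front is shaped in the past of the Cauchy surface and the other in its future, so they can be hooked to each other freely. Such hooks cancel the unwanted twists but tie a knot in the band. Finally we iterate this correction until the invariants no longer see the knot.

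The relation between linking and causality was conjectured by Low~\cite{Low}. Chernov and Rudyak~\cite{CR1,CR2} introduced the affine linking number, a Vassiliev invariant of order one, and proved that it detects causality for propagation along a metric of non-positive curvature. Nat\'ario and Tod~\cite{NT} showed that the linking number can vanish for causally related events. They also raised the problem of which fronts are skies, and observed that a propagating front can acquire twists of one sign only. Chernov and Nemirovski~\cite{CN1,CN2} proved the Low conjecture, and Chernov, Martin and Petkova~\cite{CMP} deduced that Khovanov homology detects causality.

The work closest to ours is that of Allen and Swenberg~\cite{AS}. Using doubled trefoils, they found links whose components are isotopic to fibers and which the Conway polynomial does not distinguish from the trivial link. They did not realize these links by skies. Chernov, Harper and Kohli~\cite{CHK} note that no spacetime was known in which the Conway polynomial fails. Several papers test quandle colorings on the links of Allen and Swenberg, see~\cite{Chen,Fan,Jain}. Our results do not decide the conjectures of~\cite{AS} and~\cite{CHK} that the Jones and the Links--Gould polynomials detect causality. For the Jones polynomial we obtain agreement only at finitely many roots of unity and to a finite order at~$1$.

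Three of our tools come from elsewhere. The use of a periodic flow to remove a one-sided constraint is standard in control theory~\cite{JS}, and related loops occur in the study of positive Legendrian isotopies~\cite{CFP}. Raising the Thurston--Bennequin number by clasps without changing the topological concordance class goes back to Rudolph~\cite{Rudolph}, and our iteration is modeled on Gompf's use of Casson handles in Stein surfaces~\cite{Gompf}. The method of handling Vassiliev invariants by groups of crossing changes is due to Gusarov~\cite{Gusarov} and Ohyama~\cite{Ohyama}.

Here is the plan. Section~\ref{prelim} fixes the notation. Section~\ref{optical} passes from convex Hamiltonians to Lorentz metrics. Section~\ref{twisting} realizes Legendrian tangles up to twisting. Section~\ref{negl} constructs the knots used to cancel the twisting. Section~\ref{real} contains the main theorem and its consequences, and Section~\ref{examples} contains examples.

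\section{Preliminaries: spacetimes, string links and bands}\label{prelim}

Fix an open disk $U\subset M$ with coordinates $(x,z)\in\R^2$.

\begin{defin}
A {\it perturbation} of the static metric $-dt^2+h$ is a Lorentz metric on $M\times\R$ of the form
$$
g=-dt^2+h_t(dq-X_t\,dt,\;dq-X_t\,dt).
$$
Here $q\in M$, the $h_t$ are Riemannian metrics, the $X_t$ are vector fields, and $(h_t,X_t)=(h,0)$ outside a compact subset of $U\times\R$.
\end{defin}

Causal curves of $g$ have bounded speed with respect to $h$. So the slices $M\times\{t\}$ are Cauchy surfaces and $g$ is globally hyperbolic. Each slice identifies the space of light rays with $ST^*M$. As $t$ varies, the rays move by the flow of the Hamiltonian
\begin{equation}\label{light}
|\xi|_{h_t}+\xi(X_t),\qquad \xi\in T^*M\setminus 0 .
\end{equation}
We call the map given by this flow over a time interval the {\it propagator}. Skies are regarded as curves in $ST^*M$ by means of the slice $t=0$. We write $e_1\ll e_2$ if a future directed timelike curve goes from $e_1$ to $e_2$.

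The covectors over $U$ with $\xi_z>0$ form an open subset $J\cong\R^3$ of $ST^*M$, with coordinates $x$, $z$ and $p=-\xi_x/\xi_z$. It has the contact form $\alpha=dz-p\,dx$ and the orientation $\alpha\wedge d\alpha$. A contact Hamiltonian $H(x,z,p)$ corresponds to the homogeneous Hamiltonian $\xi_zH$ and generates the flow
\begin{equation}\label{flow}
\dot x=-H_p,\qquad \dot z=H-pH_p,\qquad \dot p=H_x+pH_z .
\end{equation}
The {\it front} of a curve in $J$ is its projection to the $(x,z)$-plane. We use the standard facts on fronts and on the Thurston--Bennequin number $\tb$, see~\cite{Etnyre}. Put $\ell_c=\{z=c,\ p=0\}$. A {\it rescaling} is a contactomorphism
$$
(x,z,p)\mapsto(\mu x+c,\ \nu z+c',\ \nu p/\mu),\qquad \mu,\nu>0 .
$$

\begin{defin}
A {\it string link} is a pair $S=(S_1,S_2)$ of disjoint {\it unknotted} properly embedded lines in $J$ that coincides outside a compact set with $(\ell_a,\ell_b)$ for some $a>b$. String links are considered up to rescalings and compactly supported isotopies. A string link is {\it standard Legendrian} if each of its strands is the image of a line $\ell_c$ under a compactly supported contact isotopy. The isotopies for the two strands are unrelated.
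\end{defin}

We orient both strands from left to right. String links are multiplied by juxtaposition, and the linking number $\lk$ is additive. Joining the two right ends of $S$ to each other, and the two left ends to each other, gives a knot $\wh S$. Let $\sigma$ be the positive generator of the braid group on two strands. It is the crossing formed by two fronts that are graphs. The {\it negative clasp} is the string link $C=\sigma^{-2}$. It has $\lk(C)=-1$.

\begin{con}\label{local}
Put $Q_0=[-1,1]\times[-2,2]\subset U$. Take a smooth convex disk $D_1\subset U$ that meets $Q_0$ in the set $z\le 1$, and let $D_2$ be its reflection in the $x$-axis. We choose $D_1$ so that $\partial D_1$ and $\partial D_2$ cross at exactly two points, and the outward conormals of $\partial D_1$ at these points have $\xi_z>0$. Lift $\partial D_1$ to $ST^*M$ by its outward conormals and $\partial D_2$ by its inward conormals. Orient both lifts so that they are isotopic to the oriented fiber.

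Over $Q_0$ the two lifts are $\ell_1$ and $\ell_{-1}$. Replace this part with a string link $S$, and denote the resulting link in $ST^*M$ by $L(S)$.

Near $D_1\cap D_2$ the link $L(S)$ looks like $\sigma S\sigma$. The trivial braid in this place gives the link of two disjoint disks, which is trivial. Hence {\it $L(C)$ is the trivial link}. In general, the links $L(S)$ are the links obtained from the trivial one by inserting a string link in a neighborhood of a segment joining its components.

Let $M=\R^2$. The solid torus $ST^*M$ has a standard embedding in $S^3$ that takes the trivial link to the unlink~\cite{NT}. So a link in $ST^*M$ gives a two-component link in $S^3$. It also gives a three-component link, obtained by adding the core of the complementary solid torus; the trivial link then becomes the connected sum of two Hopf links. Outside the neighborhood of the segment, the unlink is a trivial tangle. Every two-component link meets a neighborhood of an arc joining its components in a trivial tangle. Therefore {\it every two-component link in $S^3$ with unknotted components is the image of some $L(S)$}.
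\end{con}

\begin{con}\label{tie}
A {\it band} of a link, or of a string link, is an embedded disk that meets it transversally in exactly two points, which belong to the same component and have opposite signs. A thickening of the disk contains two parallel arcs. To {\it tie} $(K,n)$ into the band is to replace these arcs with two parallel copies of the long knot $K$ with framing $n$. To tie $K$ is to tie $(K,0)$. For the unknot $O$, tying $(O,n)$ inserts $n$ right-handed full twists.

For a string link $S$, let $\eta$ be a large circle in a horizontal plane between the two lines $\ell_a$, $\ell_b$, surrounding the nontrivial part of $S$. It bounds a band that passes above this part and meets $S_1$ twice. We call it the {\it main band}. We write $S[K,n]$ for the result of tying $(K,n)$ into it, and put $S[n]=S[O,n]$.

Equivalently, place the nontrivial part of $S$ in a vertical tube, with both ends of $S_1$ leaving through the top and both ends of $S_2$ through the bottom. Then $S[K,n]$ is obtained by tying the tube into the knot $K$ with framing $n$. We have $S[n'][K,n]=S[K,n+n']=S[K,n][n']$, and $\lk(S[K,n])=\lk(S)$.
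\end{con}

\section{Optical string links and Lorentz metrics}\label{optical}

\begin{defin}
An isotopy of a Legendrian curve in $J$ is {\it optical} if it is induced by a contact Hamiltonian $H_t$, piecewise smooth in $t$, that satisfies $\partial_p^2H_t\ge0$ and vanishes for $(x,z)$ outside a compact set. The flow is required to exist only along the curve.

A curve is {\it outgoing} if it is obtained from a line $\ell_c$ by an optical isotopy. It is {\it incoming} if an optical isotopy takes it to a line $\ell_c$. A string link is {\it optical} if it is isotopic to a pair whose first strand is outgoing and whose second strand is incoming. Such a pair is standard Legendrian.
\end{defin}

\begin{rem}\label{easy}
Hamiltonians independent of $p$ move the points of the $(x,z)$-plane vertically. These {\it vertical isotopies} are optical in both directions of time. Rescalings preserve optical isotopies, and a product of optical string links is optical.

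The map $\iota(x,z,p)=(x,-z,-p)$ preserves the orientation of $J$ and reverses $\alpha$. If $\Lambda_t$ is generated by $H_t$, then $\iota\Lambda_{1-t}$ is generated by $H_{1-t}\circ\iota$. So $\iota$ interchanges outgoing and incoming curves.
\end{rem}

\begin{prop}\label{metric}
If $S$ is an optical string link, then $L(S)$ is isotopic to the link of skies of two events $e_1\ll e_2$ in a perturbation of $-dt^2+h$.
\end{prop}

\begin{proof}
{\it Step 1.} Call a contactomorphism of $ST^*M$ {\it attainable} if it is a limit, in the $C^1$ topology on compact sets, of propagators of perturbations over time intervals whose lengths tend to zero. We require each metric to be static near the ends of its interval. Compositions and limits of attainable maps are attainable.

Let $\rho\ge0$ be a function and $X$ a vector field, both with compact support in $U$. Let $\gamma$ be a Riemannian metric equal to $h$ outside a compact subset of $U$. The Hamiltonian $(1+\rho/\delta)|\xi|_\gamma+\xi(X)/\delta$ has the form~\eqref{light}. As $\delta\to0$, its time $\delta$ map tends to the time one map of
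\begin{equation}\label{basic}
\rho\,|\xi|_\gamma+\xi(X).
\end{equation}
Switching the coefficients on and off smoothly, during much shorter intervals, does not affect the limit. So this time one map is attainable. By the Lie--Trotter product formula, so is the time one map of every time-dependent finite sum of Hamiltonians~\eqref{basic}.

\smallskip
{\it Step 2.} Let $H_t$ generate an optical isotopy supported over $Q_0$, and choose $p_0$ so that the curve stays in the region $|p|<p_0$. Let $\chi\ge0$ be a function with compact support that equals $1$ on $[-p_0,p_0]$. Put
$$
m_t(x,z,c)=\tfrac12\,\chi(c)\,\partial_p^2H_t(x,z,c)\ \ge 0 .
$$
Comparing second derivatives in $p$, we see that for $|p|<p_0$
$$
H_t=A_t(x,z)+B_t(x,z)\,p+\int m_t(x,z,c)\,|p-c|\,dc ,
$$
with $A_t$ and $B_t$ supported in $Q_0$. Replace $|p-c|$ by $\sqrt{(p-c)^2+\eps^2}$. The integral is a convolution with a smooth function, so as $\eps\to0$ the result tends to $H_t$ with all derivatives in this region. The corresponding homogeneous Hamiltonian is
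$$
A_t\xi_z-B_t\xi_x+\int m_t(x,z,c)\sqrt{(\xi_x+c\,\xi_z)^2+\eps^2\xi_z^2}\;dc .
$$
It is defined for all covectors. For fixed $\eps$ its Riemann sums converge to it with all derivatives, and they are sums of Hamiltonians~\eqref{basic}. Thus, near the curve, the optical isotopy is approximated in $C^1$ by attainable maps. All the vector fields used in this approximation are supported in $Q_0$.

\smallskip
{\it Step 3.} Using a rescaling and vertical isotopies, we may assume that $S_1$ is obtained from $\ell_1$, and that $S_2$ is taken to $\ell_{-1}$, by optical isotopies supported over $Q_0$. Then $L(S)$ is a Legendrian link.

In the static metric, shortly after an event over $U$, its front is the outward cooriented boundary of a small disk $B_1\subset U$. Move $B_1$ to $D_1$ by the flow of a time-dependent vector field supported in $U$, and then apply the isotopy that produces $S_1$. By Steps 1 and 2 this composition is approximated by a propagator over an interval $[-\delta,0]$. Let $e_1$ be the event whose front at time $-\delta$ is $\partial B_1$. Its sky is as close as we wish, in $C^1$, to the first component of $L(S)$.

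On an interval $[0,\delta']$, approximate in the same way the isotopy that takes $S_2$ to $\ell_{-1}$, followed by a flow that moves $D_2$ to a small metric disk $B_2$. Keep the metric static afterwards. The inward cooriented front $\partial B_2$ then converges to an event $e_2$. Its sky is as close as we wish to the second component of $L(S)$. Hence the skies are disjoint and their link is isotopic to $L(S)$.

Finally, take an interior point $q$ of $D_1\cap D_2$ that lies outside $Q_0$. The integral curve of $\partial_t+X_t$ through $(q,0)$ is timelike. It does not move in $M$ during the stages supported over $Q_0$, and it follows the disks during the other stages. So it passes through the interior of $B_1$ at time $-\delta$ and through the interior of $B_2$ at time $\delta'$. Therefore $e_1\ll(q,0)\ll e_2$.
\end{proof}

\section{Realization of string links up to twisting}\label{twisting}

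The next lemma is the lens described in the Introduction.

\begin{lem}\label{lens}
Let $P$ be a standard Legendrian string link. For every sufficiently large integer $k$ there are an outgoing curve $\Lambda_1$, an incoming curve $\Lambda_2$ disjoint from it, and a square $Q$ in the $(x,z)$-plane with the following properties.
\par{\rm (i)} Over $Q$, the pair $(\Lambda_1,\Lambda_2)$ coincides with a rescaled copy of $P$ whose nontrivial part lies over $Q$.
\par{\rm (ii)} The pair $(\Lambda_1,\Lambda_2)$ is isotopic to $P[-k]$. If its part over $Q$ is replaced with another string link $P^*$, the result is isotopic to $P^*[-k]$.
\end{lem}

\begin{proof}
{\it The rotation.} Let $(r,\phi)$ be polar coordinates in the $(x,p)$-plane, and put $w=z-xp/2$. Then $\alpha=dw+\frac12r^2d\phi$, so $(r,\phi,w)$ are right-handed cylindrical coordinates. The Hamiltonian $r^2/2$ generates the rotation $R_s$, which adds $s$ to $\phi$ and preserves $r$, $w$ and $\alpha$.

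Let $\rho(z)$ be a non-increasing function equal to $1$ for $z\le0.4$ and to $0$ for $z\ge0.45$. Let $\Phi_s$ be the flow of
$$
H=\rho(z)\,r^2/2 .
$$
We have $H_{pp}=\rho\ge0$, and~\eqref{flow} gives
$$
\frac{d}{ds}\,r^2=\rho'(z)\,p^2r^2\le0 .
$$
So the cylinder $r\le1$ is forward invariant. On the set $V=\{r\le1,\ w\le0.1\}$ we have $z\le0.35$. Hence $\Phi_s=R_s$ on $V$ for all $s$, and the set
$$
V'=\{r\le1,\ w>0.1\}
$$
is forward invariant. Points with $z\ge0.45$ are fixed, so the forward trajectories in the cylinder are bounded.

\smallskip
{\it The initial curves.} Put $\eps=0.01$, $Q=(-\eps,\eps)^2$ and $Y=(-\eps,\eps)^3\subset V$. After a rescaling, $P_1=\psi_1(\ell_a)$ and $P_2=\psi'_1(\ell_{-a})$, where $0<a<\eps$ and the contact isotopies $\psi_t$, $\psi_t'$ are supported in $Y$.

Choose a smooth even function $f$, non-decreasing for $x\ge0$ and concave for $x\ge2\eps$, such that
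$$
f=a\ \text{ on }[0,\eps],\qquad f=\tfrac12\ \text{ on }[1,\infty),\qquad x^2+f'(x)^2\le1\ \text{ on }[0,1].
$$
This is possible because $\int_{2\eps}^1\sqrt{1-x^2}\,dx>1/2$. Let $j^1f$ be the Legendrian lift of the graph of $f$. It is outgoing by Remark~\ref{easy}. Concavity gives $f(x)\ge(x-2\eps)f'(x)$ for $x\ge2\eps$, and it follows that $w\ge-2\eps$ on all of $j^1f$. Put
$$
\Gamma_1=\psi_1(j^1f),\qquad \Gamma_2=\psi_1'(j^1(-f)).
$$
The pair $(\Gamma_1,\Gamma_2)$ is isotopic to $P$. We have $w\ge-2\eps$ on $\Gamma_1$ and $w\le2\eps$ on $\Gamma_2$.

\smallskip
{\it The optical isotopy.} Let $G_t$ be the Hamiltonian of $\psi_t$, and let $k_1$ be a positive integer. The isotopy $\Phi_{2\pi k_1t}\,\psi_t(j^1f)$, $0\le t\le1$, is generated by
\begin{equation}\label{sum}
2\pi k_1H+G_t\circ R_{-2\pi k_1t}.
\end{equation}
The second term is supported where $H_{pp}=1$. Its second derivative in $p$ is bounded independently of $k_1$, because the maps $R_s$ form a compact family. So~\eqref{sum} is convex in $p$ for all large $k_1$. The moving part of the curve stays over $[-1,1]^2$. We may therefore multiply $H$ by a non-negative function of $(x,z)$ with compact support without changing the isotopy. Thus
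$$
\Lambda_1=\Phi_{2\pi k_1}(\Gamma_1)
$$
is outgoing. It coincides with $\Gamma_1$ in $V$ and for $|x|\ge1$, and the rest of it lies in $V'$.

In the same way, $\Lambda_2=\iota\,\Phi_{2\pi k_2}\,\iota(\Gamma_2)$ is incoming for all large $k_2$. A common point of $\Lambda_1$ and $\Lambda_2$ would have $|w|\le2\eps$, where they coincide with $\Gamma_1$ and $\Gamma_2$. So they are disjoint. A point of $V'$ with $|x|<\eps$ has $z>0.1-\eps/2>\eps$, so $V'$ and $\iota V'$ do not project to $Q$. This proves (i).

\smallskip
{\it The isotopy type.} Let $\kappa(w)$ equal $1$ for $w\le0.2$ and $0$ for $w\ge0.4$, and let $\Theta_s$ be the diffeomorphism that adds $s\kappa(w)$ to $\phi$. The curves
$$
\Theta_{2\pi k_1}\Theta_{-s}\Phi_s(\Gamma_1),\qquad 0\le s\le2\pi k_1,
$$
form an isotopy from $\Theta_{2\pi k_1}(\Gamma_1)$ to $\Lambda_1$. It is stationary on $\Gamma_1\cap V$ and for $|x|\ge1$, and it keeps the rest of the curve in the region $w>0.1$. So it avoids $\Lambda_2$.

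The map $\Theta_{2\pi k_1}$ is supported in the slab $0.2\le w\le0.4$. It inserts $k_1$ left-handed full twists along a large circle in this slab. The ends of the two strands lie at $w=\pm1/2$, so this circle is isotopic to $\eta$ in their complement. The same argument, conjugated by $\iota$, replaces $\Lambda_2$ with $\Gamma_2$ and $k_2$ more left-handed twists. Hence $(\Lambda_1,\Lambda_2)$ is isotopic to $P[-k_1-k_2]$, and $k_1+k_2$ can be any sufficiently large integer.

Any string link placed over $Q$ can be isotoped into $Y$, and the isotopies above leave $Y$ untouched. This proves (ii).
\end{proof}

We now cancel the twists. It is essential that the number $n(P)$ in the next theorem does not depend on $T$.

\begin{thm}\label{hairpin}
For every standard Legendrian string link $P$ there is an integer $n(P)$ with the following property. If $T$ is an optical string link and
$$
n\le n(P)-2\lk(T),
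$$
then the string link $P[\wh T,n]$ is optical.
\end{thm}

\begin{proof}
{\it Folding $P$.} Perform a first Legendrian Reidemeister move on $\ell_1$, creating a swallowtail below it. Its front runs from the left down to a right cusp, returns along a horizontal {\it middle branch} to a left cusp, and then rises to the right, crossing itself once. Let the second curve be the reflection of this one in the $x$-axis. The two middle branches face each other and are both traversed from right to left.

Between the middle branches, near the right cusps, insert a small copy of $P$ turned by the contactomorphism $(x,z,p)\mapsto(-x,z,-p)$. This gives a standard Legendrian string link $P'$. We arrange its front so that some rectangle $Q'$, to the left of the copy of $P$ and to the right of the two self-crossings, meets it in exactly four horizontal segments. The upper two are the middle branch of the first strand and the branch that runs to its right cusp. The lower two are their reflections.

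The upper pair of segments leads to the two ends of $P_1$, and the lower pair to the two ends of $P_2$. So the copy of $P$ lies in a tube shaped like a hairpin. The tube follows the upper pair through $Q'$ to the right, turns down through the copy of $P$, and returns along the lower pair. It is unknotted. The copy of $P$ has been turned through the angle $\pi$ about the axis of the tube, and each self-crossing is a half twist. Hence $P'$ is isotopic to $P[n']$ for some integer $n'$.

Apply Lemma~\ref{lens} to $P'$. For every $k\ge k_0$, where $k_0$ depends only on $P'$, we get a pair $(\Lambda_1,\Lambda_2)$. By part (i) of the lemma, over the rescaled rectangle $Q'$ this pair consists of the four segments and nothing else.

\smallskip
{\it Inserting $T$.} Write $T=(T_1,T_2)$, where an optical flow $\varphi_1$ takes $\ell_a$ to $T_1$ and an optical flow $\varphi_2$ takes $T_2$ to $\ell_b$. Rescale $T$ so that both flows are supported over a smaller rectangle inside $Q'$. By a vertical isotopy supported in $Q'$, move the four segments so that over the smaller rectangle they lie on
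$$
\ell_{a+\delta},\quad \ell_a,\quad \ell_b,\quad \ell_{b-\delta}.
$$
For small $\delta>0$ the flow $\varphi_1$ is defined along the upper two, and $\varphi_2^{-1}$ along the lower two. Replace $\Lambda_1$ with $\varphi_1(\Lambda_1)$ and $\Lambda_2$ with $\varphi_2^{-1}(\Lambda_2)$. The first curve is still outgoing and the second is still incoming.

For small $\delta$ the new curves are disjoint. Over $Q'$ they consist of two parallel copies of $T_1$ and two parallel copies of $T_2$. Each pair of copies is the image of a pair of parallel lines under an isotopy, so it has framing zero.

This ties the tube into the knot $\wh T$. The tube traverses $T_1$ and $T_2$ in opposite directions, so the crossings between them add $-2\lk(T)$ to its framing. Thus $P'$ has been replaced with $P[\wh T,\,n'-2\lk(T)]$. By Lemma~\ref{lens}(ii) the new pair is isotopic to
$$
P[\wh T,\ n'-2\lk(T)-k].
$$
The theorem holds with $n(P)=n'-k_0$.
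\end{proof}

It remains to pass from smooth string links to Legendrian ones.

\begin{lem}\label{legendrian}
For every string link $S$ there are disjoint bands $b_1,\dots,b_s$ and an integer $n_0$ with the following property. If $K$ is a Legendrian knot in $J$ and $n\le n_0+\tb(K)+1$, then tying $(K,n)$ into each $b_i$ makes $S$ isotopic to a standard Legendrian string link. For $S=C$ one can take $s=1$ and let $b_1$ be the main band.
\end{lem}

\begin{proof}
We may assume that $S_2=\ell_{-1}$. A generic isotopy from $\ell_1$ to the unknotted strand $S_1$ crosses $\ell_{-1}$ finitely many times. Therefore $S_1$ is isotopic, in the complement of $\ell_{-1}$, to the sum of $\ell_1$ with small meridians $m_1,\dots,m_s$ of $\ell_{-1}$ along disjoint thin ribbons. Let $b_i$ be a small disk across the $i$th ribbon. For $C$ one straight vertical ribbon suffices, and then $b_1$ is the main band.

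Take for $m_i$ a small Legendrian unknot with two cusps and no crossings. Create a cusp on $\ell_1$ at the foot of each ribbon by a first Reidemeister move. Approximate the core of the ribbon by a Legendrian arc from this cusp to a cusp of $m_i$. Open the two cusps and join them by two close vertical translates of the front of the arc. This is a sum along a ribbon with the same core, which differs from the given ribbon by a number of half twists. Attaching the arc to the other cusp of $m_i$ reverses the orientation induced on $m_i$, and so changes the parity of this number. We may therefore assume that the difference is $n_i$ full twists.

The new first strand is Legendrian isotopic to $\ell_1$: if we forget $\ell_{-1}$, each ribbon with its meridian can be retracted along its core. This remains true when the cores are changed. Taking the Legendrian connected sum of a core with $K$ ties $K$ into the ribbon and adds $\tb(K)+1$ to its framing. Adding a zigzag to the core subtracts $1$ from the framing. So the lemma holds with $n_0=\min n_i$.
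\end{proof}

\section{Negligible knots and an optical substitute for the negative clasp}\label{negl}

\begin{defin}\label{defnegl}
Let $N\ge2$. An {\it $N$-twist} on a link inserts $\pm N$ full twists in the strands that pass through an embedded disk having zero algebraic intersection with every component. Two links {\it agree up to order $j$} if every Vassiliev invariant of order at most $j$, with values in any Abelian group, takes the same value on them.

A knot $K\subset S^3$ is {\it $N$-negligible} if
\begin{description}
\item[a] its Alexander polynomial is $1$;
\item[b] it agrees with the unknot up to order $N$;
\item[c] it is obtained from the unknot by finitely many $N$-twists.
\end{description}
\end{defin}

We will use the following fact \cite{Gusarov,Ohyama}. Let $A_0,\dots,A_j$ be disjoint sets of crossings of a link, and let $v$ have order at most $j$. For $I\subset\{0,\dots,j\}$ let $L_I$ be the link obtained by changing all the crossings of the sets $A_i$, $i\in I$. Then
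\begin{equation}\label{groups}
\sum_I(-1)^{|I|}\,v(L_I)=0 .
\end{equation}
Indeed, if the crossings in each set are changed one at a time, the sum becomes a sum of the defining relations of $v$.

The next lemma collects standard properties of satellites.

\begin{lem}\label{satellite}
Let $L$ be a link in an oriented $3$-manifold, and let $L^K$ be obtained by tying a knot $K$ into a band of $L$.
\par{\rm (i)} If the manifold is $S^3$, then $L^K$ and $L$ have the same Conway polynomial and isomorphic Alexander modules.
\par{\rm (ii)} If $K$ agrees with the unknot up to order $j$, then $L^K$ agrees with $L$ up to order $j$.
\par{\rm (iii)} If $K$ is obtained from the unknot by $N$-twists, then $L^K$ is obtained from $L$ by $N$-twists.
\par{\rm (iv)} If the Alexander polynomial of $K$ is $1$, then $L^K$ is topologically concordant to $L$.
\end{lem}

\begin{proof}
(i) The boundary of the band is null-homologous in the exterior of $L$. The exterior of $L^K$ is obtained by replacing a solid torus around this curve with the exterior of $K$, which has the same homology. Both pieces lift to the universal Abelian covers, so the Alexander module is unchanged by the Mayer--Vietoris sequence. A Seifert surface of $L$ can be chosen to miss the curve, and its Seifert form is unchanged too.

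(ii) Choose $j+1$ crossings in a diagram of $K$, and add next to each of them a curl of the opposite sign. Changing a crossing together with its curl preserves the writhe. So on $L^K$ it amounts to changing a set of eight crossings. By~\eqref{groups}, if $v$ has order at most $j$, then $K\mapsto v(L^K)$ is a knot invariant of order at most $j$.

(iii) Use the same disks for the doubled strands. The framing is preserved because the disks have zero algebraic intersection with $K$.

(iv) By Freedman's theorem, a knot with Alexander polynomial $1$ bounds a flat topological disk in the $4$-ball \cite[11.7B]{FQ}. So the long knot $K$ is topologically concordant to the trivial one. Two parallel copies of this concordance give a concordance from $L^K$ to $L$.
\end{proof}

In particular, tying $N$-negligible knots into bands of the unknot gives an $N$-negligible knot.

The clasp $C$ itself is not optical: closing up a standard Legendrian representative would give an unknot with $\tb=1$. But it has optical substitutes.

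\begin{prop}\label{substitute}
For every $N\ge2$ there is an $N$-negligible knot $K$ such that the string link $T=C[K,0]$ is optical. For every $m\ge1$ the knot $\wh{T^m}$ is $N$-negligible and has a Legendrian representative with $\tb=2m-1$.
\end{prop}

\begin{proof}
By Lemma~\ref{legendrian}, $C[n]$ is isotopic to a standard Legendrian string link for some $n$. So Theorem~\ref{hairpin} gives an integer $n_1$ such that
\begin{equation}\label{step}
C[\wh{T'},n]\ \text{ is optical whenever $T'$ is optical and }\ n\le n_1-2\lk(T').
\end{equation}
Taking the trivial string link for $T'$, we find an integer $k>0$ such that $T_0=C[-kN]$ is optical. Fix $d\ge1$ with $n_1+2d\ge0$, and define
$$
K_j=\wh{T_{j-1}^{\,d}},\qquad T_j=C[K_j,0],\qquad j\ge1 .
$$
Every $T_j$ has linking number $-1$. If $T_{j-1}$ is optical, then $T_{j-1}^{\,d}$ is optical and has linking number $-d$, and so $T_j$ is optical by~\eqref{step}. Thus all the $T_j$ are optical.

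The knot $\wh{C^d}$ is trivial. For a knot $K'$, let $W(K')$ be the result of tying $K'$ into the main bands of all its $d$ factors $C$. Then $K_1$ is obtained from the unknot by $N$-twists, and $K_{j+1}=W(K_j)$. By Lemma~\ref{satellite}, every $K_j$ has property (c) of Definition~\ref{defnegl}, and it has property (a) for $j\ge2$.

We claim that $K_j$ agrees with the unknot up to order $j$. This is true for $j=1$, since knot invariants of order at most one are constant. Let $v$ have order at most $j+1$. Choose $j+1$ crossings in a diagram of a knot $K'$. As in the proof of Lemma~\ref{satellite}(ii), they give $j+1$ disjoint sets of crossings of $W(K')$; each set now has crossings in all $d$ copies of $K'$. Add one more set, consisting of one crossing from each of the $d$ clasps. Changing this last set unhooks every clasp, and the result is the unknot for every $K'$. So in the relation~\eqref{groups} for these $j+2$ sets, the terms with unhooked clasps cancel. The remaining terms say that $K'\mapsto v(W(K'))$ has order at most $j$. By induction,
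$$
v(K_{j+1})=v(W(K_j))=v(W(O))=v(O),
$$
which proves the claim. Hence $K=K_N$ is $N$-negligible, and we put $T=T_N$.

The knot $\wh{T^m}$ is obtained by tying $K$ into $m$ bands of the unknot, so it is $N$-negligible. Take a standard Legendrian representative of $T^m$ and close its front with two cusps. In the formula
$$
\tb=\text{writhe}-\tfrac12\,\#\{\text{cusps}\}
$$
the self-crossings and cusps of each strand contribute zero. The crossings between the strands contribute $-2\lk(T^m)=2m$, and the two new cusps contribute $-1$.
\end{proof}

\section{The realization theorem and the failure of invariants}\label{real}

\begin{thm}\label{main}
Let $S$ be a string link and let $N\ge2$. There are a perturbation of $-dt^2+h$ and events $e_1\ll e_2$ with disjoint skies, whose link $L$ is obtained from $L(S)$ by tying $N$-negligible knots into finitely many bands. In particular:
\par{\rm (i)} $L$ is topologically concordant to $L(S)$ in $ST^*M\times[0,1]$;
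\par{\rm (ii)} $L$ agrees with $L(S)$ up to order $N$;
\par{\rm (iii)} $L$ is obtained from $L(S)$ by finitely many $N$-twists;
\par{\rm (iv)} if $M=\R^2$, then the two-component links in $S^3$ given by $L$ and $L(S)$ have the same Conway polynomial and isomorphic Alexander modules, and so do the three-component links.
\end{thm}

\begin{proof}
Take $T$ from Proposition~\ref{substitute}, and take the bands $b_i$ and the integer $n_0$ from Lemma~\ref{legendrian}. Choose $m\ge1$ with $n_0+2m\ge0$. The knot $\wh{T^m}$ has a Legendrian representative with $\tb+1=2m$. So tying it into each $b_i$, with framing zero, turns $S$ into a standard Legendrian string link $P$.

Choose $m'\ge1$ with $n(P)+2m'\ge0$. The string link $T^{m'}$ is optical and has linking number $-m'$. By Theorem~\ref{hairpin} the string link
$$
S'=P[\wh{T^{m'}},0]
$$
is optical. By Proposition~\ref{metric}, $L(S')$ is the link of skies of two events $e_1\ll e_2$. All the knots that we have tied are $N$-negligible, so (i)--(iv) follow from Lemma~\ref{satellite}.
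\end{proof}

The next proposition, which is well known, explains the use of part (iii).

\begin{prop}\label{periodic}
An $N$-twist on a link in $S^3$ does not change:
\par{\rm (i)} the number of homomorphisms from the link group to a finite group whose exponent divides $N$;
\par{\rm (ii)} the number of colorings with a given image by a finite quandle whose inner automorphism group has exponent dividing $N$;
\par{\rm (iii)} the Reshetikhin--Turaev invariants given by a ribbon fusion category whose twist has order dividing $N$.
\end{prop}

\begin{proof}
(i) Remove the boundary of the twisting disk from the link complement, and let $\mu$, $\lambda$ be its meridian and longitude. The two link groups are obtained by imposing the relations $\mu=1$ and $\mu\lambda^{\pm N}=1$. In the finite group these relations are equivalent.

(ii) A full twist applies the same inner automorphism to the colors of all the strands, namely the signed product of their actions, and it does not change this product. So $N$ full twists act trivially. The colors that appear inside the twists lie in the subquandle generated by the others.

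(iii) A full twist acts by the twist of the tensor product of the colors, and the framings of the components are unchanged.
\end{proof}

The twist of a ribbon fusion category over $\mathbb C$ has finite order~\cite{Etingof}. So for any finite list of finite groups, finite quandles and such categories, all sufficiently divisible $N$ satisfy the hypotheses. This covers the quantum invariants at any fixed level.

\begin{cor}\label{all}
Every two-component link in $\R^3$ with unknotted components is topologically concordant to the link of skies of two chronologically related events in a compactly supported perturbation of Minkowski space. The two links can be required to have the same Conway polynomial and Alexander module, to agree up to a given order, and to share any finite list of the invariants in Proposition~$\ref{periodic}$.
\end{cor}

\begin{proof}
By Construction~\ref{local} the link is the image of some $L(S)$. Apply Theorem~\ref{main} to the Euclidean plane, with $N$ large and sufficiently divisible.
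\end{proof}

\begin{cor}\label{fail}
For every $M$ and every $N$, the topological concordance class together with all the Vassiliev invariants of order at most $N$ does not detect causality.

For $M=\R^2$ this remains true after adding the Conway polynomial, the Alexander module and any finite list of the invariants in Proposition~$\ref{periodic}$, evaluated on both the two-component and the three-component link in $S^3$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $S=C$, and recall that $L(C)$ is the trivial link.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}[Bing doubles]\label{bing}
Let $M=\R^2$, and let $K$ be the knot constructed in Proposition~\ref{substitute}. By Proposition~\ref{metric}, the link $L(C[K,0])$ is already a link of skies of chronologically related events, and it proves Corollary~\ref{fail}.

Its image in $S^3$ is easy to describe. The unlink $L(C)$ lies in the solid torus complementary to $\eta$, where it consists of two clasps of opposite signs, $C$ and $\sigma^2$. This is the Bing pattern. So $L(C[K,0])$ is the untwisted Bing double of $K$, and it is topologically slice.

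It is not smoothly slice. The knot $K=\wh{T_{N-1}^{\,d}}$ has a Legendrian representative with $\tb=2d-1>0$, by the count at the end of the proof of Proposition~\ref{substitute}. The inequality $\tb\le2\tau-1$ of Plamenevskaya~\cite{Plamenevskaya} gives $\tau(K)>0$, where $\tau$ is the Ozsv\'ath--Szab\'o invariant. Cha, Livingston and Ruberman~\cite{CLR} proved that $\tau$ vanishes on every knot whose Bing double is smoothly slice.

So the causal relation between these two events is seen by smooth concordance and not by topological concordance. We do not know whether smooth concordance always detects causality for $M=\R^2$.
\end{ex}

\begin{ex}[Links realized up to isotopy]
Let $P$ be any standard Legendrian string link. Theorem~\ref{hairpin}, with the trivial string link as $T$, shows that $L(P[n])$ is a link of skies of chronologically related events for all $n\le n(P)$. Thus the constraints that optics puts on $P$ disappear after enough left-handed twisting of a single band.

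For instance, $L(C[n])$ is a link of skies for all sufficiently negative $n$. These are twisted Whitehead links, in agreement with the example of a Whitehead link of skies in~\cite{NT}.
\end{ex}

\begin{ex}[One spacetime for all invariants]
There are countably many pairs $(S,N)$. Place the perturbations given by Theorem~\ref{main}, together with their events, in consecutive time intervals of length at least one. Light has bounded speed on every compact time interval, so the resulting metric on $M\times\R$ is globally hyperbolic. Passing from one slice to another changes a link of skies by an isotopy.

In this single spacetime, every link $L(S)$ is topologically concordant to a link of skies, and all the failures described in Corollary~\ref{fail} occur.
\end{ex}

\end{document}
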